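\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\lw}{lw}

\begin{document}

\title{Scott's inequality for rational polytopes of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible number of boundary lattice points of a $d$-dimensional rational polytope with denominator $k$ and $i\ge1$ interior lattice points, for all $k\ge3$ and all $d\ge 2$. The unique maximizer is a simplex of Lagarias and Ziegler. This extends the planar theorem of Bohnert and Springer to every dimension. For half-integral polytopes, we obtain the same result in dimension at least $14$.
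\end{abstract}

\maketitle

\section{Introduction}

Let $P\subseteq\R^d$ be a $d$-dimensional polytope with rational vertices. Its \emph{denominator} is the least $k\ge1$ for which all vertices lie in $\frac1k\Z^d$. Suppose that $P$ has $i\ge1$ lattice points in its interior and $b$ on its boundary. For $d=2$ and $k=1$, Scott's inequality \cite{Sco76} gives $b\le2i+6$, with one exceptional triangle. For $d=2$ and $k\ge2$, Bohnert and Springer \cite[Theorem 1.1]{BS24} proved $b\le(k+1)(i+1)+3$ and showed that a single triangle attains this bound.

To state our extension, set $k_0=k$ and $k_{j+1}=k_j(k_j+1)$, and consider the simplex
\[
S_{k,d}:=\conv\Big(0,\ \tfrac{k_0+1}{k}e_1,\ \dots,\ \tfrac{k_{d-2}+1}{k}e_{d-1},\ (i+1)\tfrac{k_{d-1}}{k}e_d\Big).
\]
It has denominator $k$ and $i$ interior lattice points. It is due to Zaks, Perles and Wills \cite{ZPW82} for $k=1$ and to Lagarias and Ziegler \cite{LZ91} in general. For $k\ge2$ it contains $\Phi_{k,d}(1)$ lattice points, where
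\[
\Phi_{Z,1}(t):=(i+1)t+1,\qquad \Phi_{Z,n}(t):=\sum_{z=0}^t\Phi_{Z(Z+1),\,n-1}(t+Zz).
\]

\begin{thm}\label{thm:main}
Let $P$ be a rational polytope of dimension $d\ge2$ and denominator $k\ge3$ with $i\ge1$ interior and $b$ boundary lattice points. Then
\[
b\ \le\ \Phi_{k,d}(1)-i,
\]
with equality exactly when $P$ is affine unimodular equivalent to $S_{k,d}$.
\end{thm}

For $d=2$ this is the bound of \cite{BS24}. For $d=3$ it reads
\[
b\ \le\ \tfrac12(k^2+k+2)(k^2+3k+4)(i+1)+k+4-i.
\]
For fixed $d$, the bound has order $i\,k^{2^d-d-1}$.

That $b$ is bounded in terms of $d$, $k$ and $i$ goes back to Hensley \cite{Hen83} and to \cite{LZ91}. The earlier estimates for $d\ge3$ and $k\ge2$ that we know of pass through the volume. The strongest uses Pikhurko's inequality $\vol(P)\le(8d)^d(8k+7)^{d2^{2d+1}}i$ from \cite{Pik01}. For $k=1$, sharp volume bounds were proved for simplices with one interior lattice point in \cite{AKN15} and in dimension three in \cite{LTTZ26}. Even a sharp volume bound does not directly give Theorem~\ref{thm:main}, since for large $k$ almost all lattice points of $S_{k,d}$ lie on one facet.

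Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:half} we treat denominator two, where our estimates leave the dimensions $3\le d\le13$ open.

\begin{thm}\label{thm:half}
The statement of Theorem~\ref{thm:main}, including the case of equality, also holds for $k=2$ and $d\ge14$.
\end{thm}

\section{Proof of Theorem 1.1}\label{sec:proof}

Fix $k\ge2$ and $i\ge1$. For a convex body $K\subseteq\R^n$, write $G(K):=|K\cap\Z^n|$ and $\Vol(K):=n!\vol(K)$. An \emph{$r$-projection} of $K$ is its image under a surjective homomorphism $\Z^n\to\Z^r$. The \emph{lattice width} $\lw(K)$ is the least length of a $1$-projection. We denote by $K_r$ the projection to the first $r$ coordinates and by $K(x)$ the fiber over $x\in K_r$.

We have to show $G(P)\le\Phi_{k,d}(1)$. The plan is to pass repeatedly to the fiber through an interior lattice point. If the lattice width is close to one, such a step reproduces the recursion for $\Phi$. Otherwise, either the body or one of its projections has small volume, and rougher estimates suffice. We use three classical inequalities.

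\begin{prop}[See {\cite{Bli21}, \cite{RS58}, \cite{FM74}}]\label{prp:classical}
Let $K\subseteq\R^n$ be a convex body.
\begin{enumerate}
\item[(a)] If $K\cap\Z^n$ affinely spans $\R^n$, then $G(K)\le\Vol(K)+n$.
\item[(b)] We have $\Vol(K_r)\Vol(K(x))\le\Vol(K)$ for all $x\in K_r$.
\item[(c)] If $n=2$, then $\Vol(K)\ge\frac34\lw(K)^2$.
\end{enumerate}
\end{prop}

For real $Z>1$, set $Z_0:=Z$ and $Z_{j+1}:=Z_j(Z_j+1)$, and define
\[
T_r(Z):=\frac{Z_r}{Z},\quad a_r(Z):=\frac{Z_{r-1}+1}{Z},\quad c_r(Z):=\frac{Z_r}{Z^{r+1}},\quad B_n(Z):=\frac{Z_{n-1}^2}{Z^{n+1}}.
\]
We omit the argument when it is clear. Then $c_r=a_1\cdots a_r$ and $\Vol(S_{Z,n})=(i+1)B_n$. Moreover,
\begin{gather}
\sum_{j=1}^r\frac1{a_j}=1-\frac1{T_r},\qquad c_{r+1}=Z^rc_r^2+\frac{c_r}Z,\qquad c_n=\Big(1+\frac1{Z_{n-1}}\Big)B_n,\label{eq:id1}\\
c_{r+m}=c_rT_r^m\,c_m(Z_r),\qquad B_{r+m}=c_rT_r^m\,B_m(Z_r).\label{eq:id2}
\end{gather}
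For $r\ge2$, the functions $a_r$, $c_r$ and $B_r$ increase on $Z\ge1.98$. At $Z=1.98$ we have $110<c_3<110.51$ and $B_3>107$. Values below $2$ are needed only in Section~\ref{sec:half}.

Let $Z\ge2$ be an integer. By induction on $n$, the function $\Phi_{Z,n}$ is positive, strictly increasing and convex on $\Z_{\ge0}$. The fiber of $tS_{Z,n}$ over $x_1=t-z$ is $(t+Zz)S_{Z_1,n-1}$. Hence $\Phi_{Z,n}(t)=G(tS_{Z,n})$ for integers $1\le t<Z$. The cubes $x+[0,1]^n$ at the lattice points of $tS_{Z,n}$ cover this simplex and lie in $(t+1)S_{Z,n}$. So for these $t$,
\begin{equation}\label{eq:phi}
t^n\vol(S_{Z,n})\ \le\ \Phi_{Z,n}(t)\ \le\ (t+1)^n\vol(S_{Z,n}).
\end{equation}
Apply the lower bound to each term of the recursion, and use $t+Zz\ge(Z+1)z$ and the trapezoidal rule. For $n\ge2$ this gives
\begin{equation}\label{eq:phi2}
\Phi_{Z,n}(t)\ \ge\ \frac Z{Z+1}\Big(t^n+\frac n2t^{n-1}\Big)\frac{(i+1)B_n(Z)}{n!}.
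\end{equation}
For $d\ge3$, put $\varphi:=\Phi_{k_2,d-2}$ and $T:=T_2(k)$. Two steps of the recursion give
\begin{equation}\label{eq:list}
\Phi_{k,d}(1)=\varphi(1)+\varphi(k_1+1)+\sum_{j=0}^{k+1}\varphi(T-jk_1).
\end{equation}
Here $T-jk_1=T(1-j/a_2)$, and $\sum_j(1-j/a_2)^{d-2}\ge\frac{a_2}{d-1}+\frac12\ge\frac{a_2+1}{d-1}$ by the trapezoidal rule. With \eqref{eq:id2} and \eqref{eq:phi} we obtain
\begin{equation}\label{eq:phi3}
\Phi_{k,d}(1)\ \ge\ \frac{k_1}{k_1+1}\cdot\frac{(i+1)B_d(k)}{(d-1)!}.
\end{equation}

We begin by comparing a body with one of its fibers, as is done in \cite{NZ11} and, in the plane, in \cite{Boh23}. Let $q$ be an interior point of a convex body $K\subseteq\R^r$. Call an affine function $f$ \emph{normalized} if $f\ge0$ on $K$ and $f(q)=1$. Taking maxima over all normalized $f$, set
\[
h_K(x):=\max f(x),\qquad M_m(K):=\frac{(r+m)!}{m!}\max\int_Kf^m.
\]
Thus $M_0(K)=\Vol(K)$, and $M_m=1$ if $r=0$. Unless stated otherwise, $q=0$. If the ray from $x\in K\setminus\{q\}$ through $q$ leaves $K$ at $y$, then $h_K(x)=|x-y|/|q-y|$.

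\begin{lemma}\label{lem:fiber}
Let $L\subseteq\R^{r+m}$ be a convex body with $L_r=K$.
\begin{enumerate}
\item[(a)] Every fiber $L(x)$ lies in a translate of $h_K(x)L(q)$.
\item[(b)] We have $\Vol(L)\le M_m(K)\Vol(L(q))$.
\item[(c)] Let $m=1$ and $L(q)=[-\beta,\alpha]$ with $0<\alpha\le\beta$, and put $\lambda=\alpha+\beta$. Then $M_s(L)\le\lambda(\lambda/\alpha)^sM_{s+1}(K)$ with respect to $(q,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $y$ as above and $h=h_K(x)$, convexity gives $\frac1hL(x)+(1-\frac1h)L(y)\subseteq L(q)$, which is (a). By Brunn's theorem, $(\Vol L(x)/\Vol L(q))^{1/m}$ is concave on $K$. So it lies below a normalized function, which gives (b). For (c), let $f$ be normalized on $L$ and apply (b) to
\[
\{(x,u)\in L\times\R_{\ge0}^s: u_1+\dots+u_s\le f(x)\}.
\]
Its fiber over $q$ has normalized volume $(s+1)\int_{-\beta}^\alpha f(q,y)^s\,dy$. This is convex in the slope of $f(q,\cdot)$, which lies in $[-1/\alpha,1/\beta]$. Hence it is at most $\lambda(\lambda/\alpha)^s$.
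\end{proof}

\begin{lemma}\label{lem:pyramid}
Let $Q\subseteq K$ be a polytope with $q$ in its interior, and assume $\Vol(\conv(F,q))\ge1/N$ for all facets $F$ of $Q$. Then $h_K\le N\Vol(K)$ on $K$, and $M_m(K)\le N^m\Vol(K)^{m+1}$.
\end{lemma}

\begin{proof}
The case $r=1$ follows from the last computation, so let $r\ge2$. Let $f_F$ be the affine function with $f_F(q)=1$ that vanishes on $F$. Every normalized function is a convex combination of the $f_F$. So it suffices to bound the maximum and the moments of $f_F$ on $K^+=K\cap\{f_F\ge0\}$.

Let $\psi$ be the density of the image of normalized volume on $K^+$ under $f_F$. Then $\psi(0)\ge r/N$, and $\psi^{1/(r-1)}$ is concave on its support. Put $H=r\Vol(K^+)/\psi(0)\le N\Vol(K)$. The function $\psi^*(s)=\psi(0)(1-s/H)^{r-1}$ on $[0,H]$ has the same integral as $\psi$. By concavity, $\psi$ is supported in $[0,H]$, and $\psi-\psi^*$ is first nonnegative and then nonpositive. Therefore
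\[
\int s^m\psi\ \le\ \int s^m\psi^*\ =\ \Vol(K^+)H^m\Big/\binom{r+m}m.\qedhere
\]
\end{proof}

From now on, $P$ has $i$ interior lattice points and $kP$ is integral. Lemma~\ref{lem:pyramid} applies with $N=k^r$ to every $r$-projection of $P$ and each of its interior lattice points.

Choose lattice coordinates in which $0$ is interior to $P$. For $0\le j<d$, let $K\subseteq\R^{d-j}$ be the fiber of $P$ over $0\in P_j$. It has at most $i$ interior lattice points. We call $K$ a \emph{fiber of type $(X,Z)$} if
\[
k^{j+1}\Vol(P_j)\le X\qquad\text{and}\qquad k^{j+m+1}M_m(P_j)\le Z^{m+1}\quad\text{for all }m\ge1.
\]
In particular, $P$ itself has type $(k,k)$. The type plays the role of a denominator.

\begin{lemma}\label{lem:type}
Let $K\subseteq\R^n$ be a fiber of type $(X,Z)$, let $1\le r<n$, and let $K'$ be the fiber of $K$ over $0\in K_r$.
\begin{enumerate}
\item[(a)] $K'$ has type $(Z',Z')$ for every $Z'\ge Z^{r+1}\Vol(K_r)$.
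\item[(b)] If $r\ge2$, then $h_{K_r}\le Z^r\Vol(K_r)$ on $K_r$.
\item[(c)] Let $r=1$ and $K_1=[-\beta,\alpha]$ with $\alpha\le\beta$. Then $\alpha$ and $\beta$ are fractions with denominators at most $X$. If $\alpha\ge1/s$ and $\alpha+\beta\le1+1/s$ with $1\le s\le Z$, then $K'$ has type $(Z^2(1+1/s),Z_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=P_{j+r}$. Its fiber over $0\in P_j$ is $K_r$. Lemma~\ref{lem:fiber}(b) gives $k^{j+r+1}\Vol(L)\le Z^{r+1}\Vol(K_r)$, so (a) follows from Lemma~\ref{lem:pyramid}.

For (b), let the ray from $x\in K_r$ through $0$ leave $K_r$ at $y$, and let $F$ be a facet of $L$ containing $y$. Write $|y^\perp$ for the orthogonal projection along $y$. By Lemma~\ref{lem:fiber}(b),
\[
k^{-j-r}\le\Vol(\conv(F,0))\le|y|\Vol(L|y^\perp)\le|y|\,M_{r-1}(P_j)\Vol(K_r|y^\perp).
\]
Thus $1\le Z^r|y|\Vol(K_r|y^\perp)$. Proposition~\ref{prp:classical}(b) gives $|x-y|\Vol(K_r|y^\perp)\le\Vol(K_r)$, and (b) follows.

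For (c), take affinely independent vertices $v_0,\dots,v_j$ of a facet of $L$ through an endpoint of $K_1$. The affine function $k^{j+1}\det(v_1-v_0,\dots,v_j-v_0,x-v_0)$ has integer coefficients and vanishes at this endpoint, but not at $0$. Its last coefficient has absolute value at most $k^{j+1}\Vol(P_j)\le X$. This proves the first claim. The second follows from Lemma~\ref{lem:fiber}(b) and (c), since $(s+1)^{m+1}/s\le(Z+1)^{m+1}/Z$ for $m\ge1$.
\end{proof}

To count lattice points we use Blaschke shaking, following Freyer and Lucas \cite{FL22}. Shaking in direction $e_j$ slides every chord parallel to $e_j$ until its lower endpoint has $x_j=0$. Let $\sh K$ be the result of shaking $K$ in the directions $e_n,\dots,e_1$, in this order. By \cite[Section 3]{FL22}, $\sh K$ is \emph{anti-blocking}: it is a convex body in $\R^n_{\ge0}$ that is closed under decreasing coordinates within $\R^n_{\ge0}$. It has the same volume as $K$, at least as many lattice points, and at most as many interior lattice points.

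By its definition, $\sh$ preserves inclusions, ignores translations, and commutes with dilations and products. The first $n-r$ steps replace each fiber over $K_r$ by its shaken version. Hence $(\sh K)_r=\sh(K_r)$, and Lemma~\ref{lem:fiber}(a) gives
\begin{equation}\label{eq:product}
\sh K\ \subseteq\ \sh(K_r)\times D\sh(K(0))\qquad\text{if }h_{K_r}\le D\text{ on }K_r.
\end{equation}

\begin{lemma}\label{lem:layers}
Let $K_1=[-\beta,\alpha]$ with $1/\sigma\le\alpha\le\beta\le1$. For $0\le z\le t$, the fiber of $t\sh K$ over $x_1=t-z$ lies in $(t+\sigma z)\sh(K(0))$.
\end{lemma}

\begin{proof}
Let $p\in\R^{n-1}_{\ge0}$ have gauge $\gamma>1$ with respect to $\sh(K(0))$. The set $J=\{y:p\in\sh(K(y))\}$ is an interval that avoids $0$. By Lemma~\ref{lem:fiber}(a), every $y\in J$ satisfies $1+\max(-y/\alpha,y/\beta)\ge\gamma$. So if $J$ is nonempty, its length is at most $1-(\gamma-1)/\sigma$. Hence $(x,p)\in\sh K$ implies $\gamma\le1+\sigma(1-x)$. Now dilate by $t$.
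\end{proof}

For an anti-blocking body $A\subseteq\R^n$ and $I\subseteq\{1,\dots,n\}$, let $A_I$ be the projection to the coordinates in $I$. We call $A$ \emph{$W$-large} if $\Vol(A_I)\ge c_{|I|}(W)$ for all $I\ne\emptyset$. The coordinates in the next proof come from projecting successively along longest lattice chords, as in the work of Kannan and Lov\'asz \cite{KL88}.

\begin{lemma}\label{lem:large}
Let $W\ge1.98$. Let $K\subseteq\R^n$ be a convex body whose $r$-projections have normalized volume at least $c_r(W)$ for all $1\le r<n$. Then, in suitable lattice coordinates, $\sh K$ lies in a $W$-large body $A$. We can take $A=\sh K$ if $\Vol(K)\ge c_n(W)$, and $\Vol(A)=c_n(W)$ otherwise.
\end{lemma}

\begin{proof}
All constants are taken at $W$. We first note that
\begin{equation}\label{eq:growth}
a_{m+1}\ge(m+1)!\,a_m,\qquad a_j\ge j\,c_{j-1}.
\end{equation}
Indeed, $a_{m+1}/a_m=W_{m-1}+1/(W_{m-1}+1)$ exceeds $2$ for $m=1$ and $6$ for $m=2$, while $W_{m-1}\ge(m+1)!$ for $m\ge3$. The second inequality follows from the first if $j=2$, and from $a_j>W^{j-1}c_{j-1}$ otherwise.

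Choose $e_n,\dots,e_1$ successively so that $e_r$ is the direction of a chord of $K_r$ of greatest lattice length $L_r$. Put $v_r=\vol(K_r)$ and $v_0=1$. No fiber of $K_r\to K_s$ contains two points differing by a nonzero vector of $L\Z^{r-s}$ with $L>L_r$. By the pigeonhole principle, these fibers have volume at most $L_r^{r-s}$. Thus
\begin{equation}\label{eq:chords}
L_r^{r-s}\ge v_r/v_s\qquad(0\le s<r\le n).
\end{equation}
The body $A=\sh K$ has axis lengths $L_r$ and satisfies $\vol(A_r)=v_r$. If $\Vol(A)<c_n$, stretch $A$ along $e_n$ until $\Vol(A)=c_n$. This multiplies $L_n$ and $v_n$ by the same factor, so it preserves \eqref{eq:chords}. Now $v_r\ge c_r/r!\ge1$ and $L_r\ge1$ for all $r$.

Let $|I|=m$ and $r=\max I$. We use $\Vol(A_{J\cup\{j\}})\ge L_j\Vol(A_J)$ for $j\notin J$. If $r=m$, there is nothing to show. If $r\ge m+2$, consecutive elements of $I\cup\{0\}$ differ by at most $g=r-m+1$. So \eqref{eq:chords}, \eqref{eq:growth} and $c_{m+1}\ge c_m^2$ give
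\[
\Vol(A_I)^g\ \ge\ \prod_{j\in I}L_j^g\ \ge\ v_r\ \ge\ \prod_{j=1}^r\frac{a_j}j\ \ge\ c_mc_{m+1}\cdots c_{r-1}\ \ge\ c_m^g.
\]

Finally, let $I=\{1,\dots,m+1\}\setminus\{s+1\}$ with $p=m-s\ge1$, and put $w_j=v_{s+j}/v_s$. A weighted geometric mean of two instances of \eqref{eq:chords} gives
\[
L_{s+j+1}\ge(w_{j+1}/w_j)^{(j-1)/j}\,w_{j+1}^{1/(j(j+1))}.
\]
Multiplying over $j=1,\dots,p$ yields $L_{s+2}\cdots L_{m+1}\ge w_{p+1}^{p/(p+1)}$. Therefore
\[
\Vol(A_I)\ge s!\,v_s^{\frac1{p+1}}v_{m+1}^{\frac p{p+1}}\ge c_s\Big(\frac{a_{s+1}\cdots a_{m+1}}{(m+1)!}\Big)^{\frac p{p+1}}\ge c_m,
\]
since $a_{m+1}/(m+1)!\ge a_m\ge(a_{s+1}\cdots a_m)^{1/p}$.
\end{proof}

The majorization argument in the next proof is Soundararajan's method for unit fractions \cite{Sou05}. For the planar case, compare the area bounds of \cite{Boh23}.

\begin{lemma}\label{lem:volume}
Let $A\subseteq\R^n$ be $W$-large, where $W\ge1.98$.
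\begin{enumerate}
\item[(a)] The point $\mathbf 1=(1,\dots,1)$ is interior to $A$.
\item[(b)] Let $n\ge3$, or $n=2$ and $W\ge2$. If $A$ has at most $i$ interior lattice points, then $\Vol(A)\le(i+1)B_n(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be the gauge of $\mathbf 1$. A supporting inequality at $\mathbf 1/\mu$ has the form $\sum u_jx_j\le1$ with $u_j\ge0$ and $\sum u_j=\mu$. Comparing volumes gives $\prod_{j\in I}u_j\le1/\Vol(A_I)$. Since weak log-majorization implies weak majorization, for positive $b_j$ we get
\begin{equation}\label{eq:mu}
\mu\le\sum_j1/b_j\qquad\text{if }\Vol(A_I)\ge b_1\cdots b_{|I|}\text{ for all }I.
\end{equation}
Taking $b_j=a_j$ proves (a).

For (b), let the first axis be the shortest, with length $L\ge1+1/W$, and let $A'=A(1)$. Let $I\subseteq\{2,\dots,n\}$ have $m\ge1$ elements. The concave decreasing function $(\Vol A(x)_I/\Vol A'_I)^{1/m}$ is at most $1+s(1-x)$ for some $0\le s\le1/(L-1)$. Integration and convexity in $s$ give
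\begin{equation}\label{eq:slice}
\frac{\Vol(A_{\{1\}\cup I})}{\Vol(A'_I)}\le\max\Big((m+1)L,\frac{L^{m+1}}{(L-1)^m}\Big)\le\frac{(W+1)^{m+1}}W,
\end{equation}
where the second inequality holds if $L\le2.2$, or if $m\ge2$ and $L\le4.4$. To see this, note that $L^{m+1}/(L-1)^m$ decreases for $L\le m+1$ and is at most $(m+1)L$ afterwards.

Let $n=2$. If $L\le2.2$, the claim follows from \eqref{eq:slice}. Otherwise we show $\vol(A)\le\frac94(i+1)$, which suffices as $B_2\ge\frac92$. Let $y$ and $x$ be the lengths of the sections $x_1=1$ and $x_2=1$. By symmetry, assume $x\le y\le i+1$. The part of $A$ with $x_1\le2$ has area at most $2y$, and the part with $x_2\le2$ has area at most $2x$. If $y<\frac54$, these parts cover $A$ and share the unit square, so $\vol(A)<4$.

Let $y\ge\frac54$ and $p=\lceil x\rceil-1$. By convexity, the part with $x_1\ge p+1$ has area at most $p/(2(y-1))$. If $p=1$, we get
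\[
\vol(A)\le2y+\tfrac1{2(y-1)}\le\max\big(\tfrac92,\ 2(i+1)+\tfrac1{2i}\big)\le\tfrac94(i+1).
\]
If $p\ge2$, each line $x_1=j$ with $1\le j\le p$ contains $i_j\ge1$ interior lattice points. As $y>p$, we have $i_1\ge p$ and so $i\ge3$. Hence
\[
\vol(A)\le2(i_1+1)+\sum_{j=2}^p(i_j+1)+1\le2i+3\le\tfrac94(i+1).
\]

Now let $n\ge3$ and $L\le4.4$. Then $A'$ is $W_1$-large. This follows from \eqref{eq:slice} and \eqref{eq:id2}, except for the axes when $L>2.2$, and these have length at least $L-1>1+1/W_1$. Induction, \eqref{eq:slice} and \eqref{eq:id2} give the claim.

Finally, let $n\ge3$ and $L>4.4$, and suppose $\Vol(A)>(i+1)B_n$. Rounding down an interior point of $\mathbf 1+(1-\mu)A\subseteq A$ gives an interior lattice point of $A$. Thus $\Vol(A)\le n!\,i/(1-\mu)^n$. For $n=3$ we have $\Vol(A)>214$, so \eqref{eq:mu} with $(4.4,4.4,11)$ gives $\mu\le\frac6{11}$ and $\Vol(A)<64i$. For $n\ge4$, the sequence $(4.4,4.4,c_3/4.4^2,a_4,\dots,a_n)$ gives $\mu<\frac23$ and $\Vol(A)<3^nn!\,i$. Both are contradictions, since $B_3>107$, $B_4>10^4$ and $B_{n+1}>3(n+1)B_n$.
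\end{proof}

Since $c_n\le2B_n$, the bound in (b) holds for the body $A$ of Lemma~\ref{lem:large} whenever $K$ has at most $i$ interior lattice points. We need two more estimates.

\begin{lemma}\label{lem:plane}
Let $A\subseteq\R^2$ be $W$-large with $W\ge2$ and $\Vol(A)=U$. Then $G(tA)\le(t+1)(Ut/2+1)$ for all integers $t\ge1$.
\end{lemma}

\begin{proof}
Let the first axis be the shorter one. Its length satisfies $1\le L\le\sqrt U\le U/2$. So $p=\lfloor tL\rfloor$ lies in $[t,Ut/2]$. Let $f_0,\dots,f_p$ be the heights of $tA$ over $0,\dots,p$, and let $v=Ut^2/2$ be its area. Convexity gives $\sum f_j\le v+(f_0+f_p)/2\le v+v/p$. Hence $G(tA)\le v+v/p+p+1$. This is convex in $p$ and equals the claimed bound at both ends of the interval.
\end{proof}

\begin{lemma}\label{lem:numerics}
Let $1\le t<Z$ be integers and $1.98\le W\le Z$. For $2\le r<n$, put $m=n-r$ and $D=\lceil Z^rc_r(W)\rceil$.
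\begin{enumerate}
\item[(a)] If $\theta\ge(D+2)/T_r(Z)$, then
\[
\Phi_{ZD,m}(tD)\le\theta^{2^m-1}t^m\frac{(i+1)B_n(Z)}{m!\,c_r(Z)}.
\]
\item[(b)] Let $n\ge3$ and $\varepsilon:=(c_3(W)+1)/c_3(Z)$. Then $t^n(i+1)B_n(W)+n$, and for $r\ge3$ also $(t^rc_r(W)+r)\,\Phi_{ZD,m}(tD)$, are at most
\[
1.03\,\varepsilon^{2^{n-3}}t^n(i+1)B_n(Z).
\]
Moreover, $\varepsilon\le1.04\big(\frac{Wc_2(W)}{Zc_2(Z)}\big)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=2^m-m-1\ge m-1$. For $Y>1$ we have $Y^{2^j}\le Y_j$ and $Y_j+1\le(Y+1)^{2^j}$. Hence
\[
Y^e\le B_m(Y)=Y^{1-m}\prod_{j=0}^{m-2}(Y_j+1)^2\le(Y+1)^e(1+1/Y)^{m-1}\le(Y+3)^e.
\]
So $B_m(ZD)\le\theta^eB_m(Z_r)$. Since $tD+1\le t\theta T_r(Z)$, part (a) follows from \eqref{eq:phi} and \eqref{eq:id2}.

For (b), put $\theta_r=(c_r(W)+1)/c_r(Z)$, which is allowed in (a). By \eqref{eq:id1}, we have $\theta_{r+1}\le\theta_r^2$ and $B_n(W)/B_n(Z)\le\theta_n$. Both bounds now follow from $c_r(W)+r\le1.03(c_r(W)+1)$ for $r\ge3$ and $n\le0.03(i+1)B_n(W)$. The last claim follows from $c_3(Z)\ge Z^2c_2(Z)^2$ and $c_3(W)+1\le1.04\,W^2c_2(W)^2$, again by \eqref{eq:id1}.
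\end{proof}

We come to the main induction. It is formulated for dilates of a fiber, because the parallel fibers are contained in translates of such dilates.

\begin{prop}\label{prp:induction}
Let $K\subseteq\R^n$ be a fiber of type $(X,Z)$, where $X$ and $Z$ are integers with
\[
X=Z=k(k+1)\qquad\text{or}\qquad20\le Z\le X\le\tfrac65(Z-2).
\]
If $Z=6$, assume $n\ge5$. Then there are lattice coordinates in which, for all integers $t\ge1$ with $ktX\le Z^2$,
\[
G(t\sh K)\ \le\ \Psi(t):=\begin{cases}(i+1)t+1,&n=1,\\ \sum_{z=0}^t\Phi_{Z_1,n-1}(t+Xz),&n\ge2.\end{cases}
\]
\end{prop}

\begin{proof}
Note that $kt\le Z$ and $\Psi\ge\Phi_{Z,n}$, with $\Psi=\Phi_{Z,n}$ if $X=Z$. For $n=1$, the segment $K$ has length at most $i+1$. Let $n\ge2$.

\smallskip
\emph{Case 1: $\lw(K)<1+2/X$.} Choose coordinates with $K_1=[-\beta,\alpha]$, where $\alpha\le\beta$ and $\alpha+\beta<1+2/X$. Put $s=\max(1/\alpha,X/2)$ and $\sigma=\lceil s\rceil$. Lemma~\ref{lem:type}(c) shows that $\beta\le1$, that $s\le X$, and that $s$ is an integer if $s>X/2$. In all cases $\alpha\ge1/s$ and $\alpha+\beta\le1+1/s$. As $t(\alpha+\beta)<t+1$, Lemma~\ref{lem:layers} gives, with $K'=K(0)$,
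\begin{equation}\label{eq:rows}
G(t\sh K)\le\sum_{z=0}^tG\big((t+\sigma z)\sh K'\big).
\end{equation}

If $\sigma\ge Z$, then $s=\sigma$, and $K'$ has type $(Z_1,Z_1)$ by Lemma~\ref{lem:type}(a). Since $k(t+\sigma z)\le Z+Z^2=Z_1$, induction gives the claim.

Otherwise let $\delta=Z-\sigma\ge1$ and $X'=Z_1+\min(3\delta,Z)$. From $s\ge Z/2$ and $s\ge\sigma-\frac12$ we get
\[
Z^2(1+1/s)=Z_1+Z(Z-s)/s\le X'.
\]
So $K'$ has type $(X',Z_1)$. Induction applies, because $Z\ge6$ gives $X'\le\frac65(Z_1-2)$, and
\[
k(t+\sigma z)X'\le(Z_1-Z\delta)(Z_1+3\delta)\le Z_1^2.
\]
We claim that the right side of \eqref{eq:rows} is less than $\Phi_{Z,n}(t)$. This is clear for $n=2$. For $n\ge3$, write $\chi=\Phi_{Z_2,n-2}$ and $\ell_z=t+\sigma z$. We have to compare
\[
\sum_{z=0}^t\sum_{y=0}^{\ell_z}\chi\big(\ell_z(1+X')-X'y\big)\quad\text{with}\quad\sum_{z=0}^t\sum_{y=0}^{\ell_z+\delta z}\chi\big((\ell_z+\delta z)(1+Z_1)-Z_1y\big).
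\]
For fixed $(z,y)$, the argument on the right minus the argument on the left is at least
\[
\delta z(1+Z_1)-3\delta\ell_z\ \ge\ \delta\big(z(Z-1)^2-3t\big).
\]
The last expression is $-3\delta t$ for $z=0$, nonnegative for $z\ge1$, and at least $3\delta t$ for $z=t$. For $0\le y\le t$, the arguments on the right at $(0,y)$ and $(t,y)$ differ by $tZ(1+Z_1)>3\delta t$. So by convexity of $\chi$, these two terms together are at least as large on the right as on the left. The right side has additional positive terms, and the claim follows.

\smallskip
\emph{Case 2: $\lw(K)\ge1+2/X$.} We show that $G(t\sh K)<\Psi(t)$. Put $W=X/2$, so that $\lw(K)\ge c_1(W)$. Let
\[
U=c_2(W)=W+2+\tfrac2W+\tfrac1{W^2},\qquad\theta=\frac{\lceil Z^2U\rceil+2}{T_2(Z)}\ \ge\ \frac U{c_2(Z)}.
\]
For $Z=6$ we have $\theta=\frac{210}{301}<0.7$. For $Z=12$ we have $\theta=\frac{1206}{2041}<0.6$. For $Z\ge20$ we have $\theta\le(X/2+2.22)/(Z+2)<0.6$. In all cases $\theta W/Z\le0.36$. So $\varepsilon\le0.135$ in Lemma~\ref{lem:numerics}(b), and
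\begin{equation}\label{eq:eps}
1.03\,\varepsilon^{2^{n-3}}n!<1\qquad\text{for all }n\ge3.
\end{equation}

Suppose first that $K$ satisfies the hypothesis of Lemma~\ref{lem:large}. Then $\sh K$ lies in a $W$-large body of normalized volume at most $(i+1)B_n(W)$. For $n=2$ we have $\Psi(t)=(t+1)((i+1)(X+2)t/2+1)$ and $B_2(W)<X+2$, so Lemma~\ref{lem:plane} gives the claim. For $n\ge3$, combine Proposition~\ref{prp:classical}(a), Lemma~\ref{lem:numerics}(b), \eqref{eq:eps} and \eqref{eq:phi}.

Otherwise, take a projection $K_r$ with $\Vol(K_r)<c_r(W)$ and $r$ minimal, so $2\le r<n$. Put $m=n-r$ and $D=\lceil Z^rc_r(W)\rceil$. By Lemma~\ref{lem:large}, in suitable coordinates $\sh(K_r)$ lies in a $W$-large body $A$ with $\Vol(A)=c_r(W)$. By Lemma~\ref{lem:type}, we have $h_{K_r}\le D$, and the fiber over $0$ has type $(ZD,ZD)$. Hence \eqref{eq:product} and induction give
\[
G(t\sh K)\le G(tA)\,\Phi_{ZD,m}(tD).
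\]
For $r\ge3$ we conclude as before from Lemma~\ref{lem:numerics}(b) and \eqref{eq:eps}.

Let $r=2$ and $m\ge2$. Lemma~\ref{lem:plane} gives $G(tA)\le\frac U2(t^2+2t)$. By Lemma~\ref{lem:numerics}(a) and \eqref{eq:phi2},
\[
\frac{G(t\sh K)}{\Phi_{Z,n}(t)}\le\theta^{2^m}\binom{m+2}2\Big(1+\frac1Z\Big).
\]
This is less than $1$, because $\theta<0.6$ if $Z\ge12$, while $\theta<0.7$ and $m\ge3$ if $Z=6$.

Let $r=2$ and $m=1$. Then $G(t\sh K)\le(t+1)(Ut/2+1)((i+1)tD+1)$, whereas
\[
\frac{\Psi(t)}{t+1}=\frac{(i+1)t}2(Z_1+2)\Big(t\big(\tfrac{X^2}3+X+1\big)+\tfrac{X^2}6+\tfrac X2+1\Big)+\frac{(X+2)t}2+1.
\]
As $U<X+2$, it suffices to check
\[
(Ut+2)D\le(Z_1+2)\Big(t\big(\tfrac{X^2}3+X+1\big)+\tfrac{X^2}6+\tfrac X2+1\Big).
\]
For $Z\ge20$ we have $D\le(Z_1+2)U$ and $U\le X/2+2.21$. The latter gives $U^2\le X^2/3+X+1$ and $2U\le X^2/6$, as required. For $Z=12$ we have $k=3$ and $t\le4$, and the inequality reads $1204(\frac{301}{36}t+2)\le158(61t+31)$, which holds.
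\end{proof}

We now return to $P$. Its lattice width lies in $\frac1k\Z$, so it is at most $1+\frac1k$ or at least $1+\frac2k$.

\begin{lemma}\label{lem:thin}
Let $\lw(P)\le1+1/k$ and $d\ge2$, and assume $k\ge3$ or $d\ge6$. Then $G(P)\le\Phi_{k,d}(1)$, with equality only if $P$ is equivalent to $S_{k,d}$.
\end{lemma}

\begin{proof}
We may assume that $0$ is interior to $P$ and $P_1=[-\beta,\alpha]$ with $1/k\le\alpha\le\beta\le1$ and $\alpha+\beta\le1+1/k$. The fiber $K=P(0)$ has type $(k_1,k_1)$. Lemma~\ref{lem:layers} and Proposition~\ref{prp:induction} give
\[
G(P)\le G(\sh P)\le G(\sh K)+G((k+1)\sh K)\le\Phi_{k,d}(1).
\]

Suppose equality holds. All constants are now taken at $k$. In the proof of Proposition~\ref{prp:induction} with $X=Z$, the inequality is strict except in Case 1 with $\sigma=Z$, and there equality passes to the next fiber. So we obtain coordinates in which the fiber $[-\beta_j,\alpha_j]$ of $P_j$ over $0\in P_{j-1}$, of length $\lambda_j$, satisfies
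\[
1/k_{j-1}\le\alpha_j\le\beta_j\le1,\qquad\lambda_j\le1+1/k_{j-1}\quad(j<d),\qquad\lambda_d\le i+1.
\]
Repeated use of Lemma~\ref{lem:layers} shows that the lattice points of $\sh P$ lie in $S_{k,d}$. By equality, the two bodies have the same lattice points. Hence $P$ has a chord of length $(i+1)T_{d-1}$ parallel to $e_d$. Lemmas~\ref{lem:fiber}(a) and~\ref{lem:pyramid} give $k^{d-1}\Vol(P_{d-1})\ge T_{d-1}$. By Proposition~\ref{prp:classical}(b), it follows that $\Vol(P)\ge(i+1)B_d$. On the other hand,
\begin{equation}\label{eq:chain}
\Vol(P_j)\le\lambda_jM_1(P_{j-1})\le\lambda_jk^{j-1}\Vol(P_{j-1})^2\qquad(1\le j\le d)
\end{equation}
yields $\Vol(P_j)\le c_j$ for $j<d$ and $\Vol(P)\le(i+1)B_d$. So all these inequalities are equalities, and every $\lambda_j$ attains its bound. For $j<d$, Lemmas~\ref{lem:fiber}(c) and~\ref{lem:pyramid} give $k^jc_j^2=M_1(P_j)\le c_j^2/(\alpha_jc_{j-1})$. Thus $\alpha_j=1/k_{j-1}$ and $\beta_j=1$. Also $\beta_d\in\Z$, since the last fiber has length $i+1$ and only $i$ interior lattice points.

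Translate $P$ by $\mathbf 1$, and assume inductively that $P_{j-1}=\conv(0,a_1e_1,\dots,a_{j-1}e_{j-1})$. Equality in \eqref{eq:chain} means that the fibers of $P_j$ have length $\lambda_jf$, where $f$ is normalized at $\mathbf 1$ and has maximal integral. The barycentric coordinate $1/T_{j-1}$ of $\mathbf 1$ is smaller than all the others, so $f=T_{j-1}(1-\sum_{m<j}x_m/a_m)$.

Since the fiber length is affine, the lower boundary of $P_j$ is the graph of an affine function $u_0+\sum u_mx_m$. The vertices of $P_j$ lie in $\frac1k\Z^j$, so $ku_0$ and all $(k_{m-1}+1)u_m$ are integers. Moreover $u_0+\sum u_m=1-\beta_j\in\Z$. As $k,k_0+1,k_1+1,\dots$ are pairwise coprime, all coefficients are integers. An integral shear therefore maps $P_j$ to $\conv(P_{j-1},\lambda_jT_{j-1}e_j)$. For $j<d$ it fixes $\mathbf 1$, and $\lambda_jT_{j-1}=a_j$. For $j=d$ we arrive at $S_{k,d}$.
\end{proof}

For the remaining polytopes, fix
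\[
W:=\begin{cases}1.98,&k=2,\\2,&k=3,\\k/2,&k\ge4,\end{cases}\qquad\kappa:=\begin{cases}1,&k\le3,\\4/3,&k\ge4,\end{cases}\qquad\varepsilon:=\frac{c_3(W)+1}{c_3(k)}.
\]

\begin{lemma}\label{lem:wide}
Let $d\ge3$ and $\lw(P)\ge1+2/k$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $G(P)\le1.03\,\kappa\,(1+1/k_1)\,\varepsilon^{2^{d-3}}(d-1)!\ \Phi_{k,d}(1)$.
\item[(b)] For $3\le r\le d$, all $r$-projections of $P$ have normalized volume at least $c_r(W)$, and there is a $2$-projection $R$ with $G(R)-2\le\Vol(R)<c_2(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose some projection $P_r$ with $3\le r\le d$ has $\Vol(P_r)<c_r(W)$, and take $r\ge3$ minimal. Every projection of $P$ of lower dimension has normalized volume at least $1/\kappa$. This follows from the lattice width in dimension one, from Proposition~\ref{prp:classical}(c) in dimension two, and from minimality otherwise. Apply Proposition~\ref{prp:classical}(a) and (b) to the section of $P_r$ by the affine span of its lattice points. This gives $G(P_r)\le\kappa c_r(W)+r$.

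If $r=d$, it follows that $G(P)\le\kappa((i+1)B_d(W)+d)$. If $r<d$, put $D=\lceil k^rc_r(W)\rceil$. Lemmas~\ref{lem:fiber}(a) and~\ref{lem:type} and Proposition~\ref{prp:induction} give $G(P)\le G(P_r)\Phi_{kD,d-r}(D)$. Next, if $P$ satisfies the hypothesis of Lemma~\ref{lem:large}, then Lemma~\ref{lem:volume} and Proposition~\ref{prp:classical}(a) give $G(P)\le(i+1)B_d(W)+d$. In these three situations, (a) follows from Lemma~\ref{lem:numerics}(b) and \eqref{eq:phi3}.

Since $\lw(P)\ge c_1(W)$, only the situation of (b) remains. The bound $G(R)\le\Vol(R)+2$ follows from Proposition~\ref{prp:classical}(a), or from part (b) of that proposition if the lattice points of $R$ are collinear.
\end{proof}

In case (b) we study the lattice points of $R$ directly, in the spirit of the planar proof in \cite{BS24}.

\begin{lemma}\label{lem:polygon}
If $k\ge3$ and (b) of Lemma~\ref{lem:wide} holds, then $G(P)<\Phi_{k,d}(1)$.
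\end{lemma}

\begin{proof}
We use $T$ and $\varphi$ from \eqref{eq:list}. Put $U=c_2(W)$ and $V=\lfloor k^2U\rfloor$. For $k=3$ we have $V=47$ and $T=52$. For $k\ge4$ we have
\[
V\le\tfrac12k^3+2k^2+4k+4\le k^3+k^2+k+1=T-k_1.
\]
Call $q\in R$ \emph{good} if it is the image of an interior lattice point of $P$. The fiber over a good point has type $(k_2,k_2)$. Write $h=h_R$ with respect to such a point. Then $h\le V$ on $R$, and Lemma~\ref{lem:fiber}(a) and Proposition~\ref{prp:induction} give
\begin{equation}\label{eq:sumh}
G(P)\le\sum_{x\in R\cap\Z^2}\varphi(\lceil h(x)\rceil).
\end{equation}
We compare this sum with \eqref{eq:list}. For an edge $F$ of $R$, put $g_F(x)=k^2\Vol(\conv(F,x))$. On $R$ this is an affine function with integer coefficients and linear part divisible by $k$. We have $h=\max_Fg_F/g_F(q)$. The coefficient of $x_1$ in $g_F$ is, up to sign, $k^2$ times the vertical extent of $F$. So if $R$ has vertical extent $H$, then
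\begin{equation}\label{eq:neighbor}
h(q\pm e_1)\le1+k^2H.
\end{equation}

\emph{Case 1: Lemma~\ref{lem:pyramid} applies with $N=k$ to some polygon $Q\subseteq R$ and some lattice point $q$.} Since $k\le W^2$, we get $M_s(R)\le c_2(W)T_2(W)^s$. By Lemma~\ref{lem:fiber}(b) and \eqref{eq:id2}, all $s$-projections of $P(q)$ with $1\le s\le d-2$ have normalized volume at least $c_s(W_2)$. So $q$ is good by Lemmas~\ref{lem:large} and~\ref{lem:volume}(a). As $U\le k+\frac94$, the sum \eqref{eq:sumh} has at most $k+4$ terms. Their arguments are at most
\[
kU+1<\tfrac32(k^2+k+2)<\frac{(k^2+k+2)(k^2+3k+4)}{2(k+4)}.
\]
The last number is the mean of the $k+4$ arguments in \eqref{eq:list}. Jensen's inequality gives the claim.

Case 1 occurs whenever $R$ contains three collinear lattice points whose middle one is interior. Indeed, let $Q$ be the convex hull of these points and of one vertex of $R$ on each side of their line. Each pyramid over an edge of $Q$ then contains a triangle with two integral vertices and a third in $\frac1k\Z^2$. From now on, assume that Case 1 does not occur, and let $q$ be any good point.

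\emph{Case 2: no three lattice points of $R$ are collinear.} Then no two are congruent modulo $2$, so there are at most three besides $q$. For $k\ge4$, the claim follows from $h(q)=1$ and
\[
3\varphi(V)\le\varphi(T)+\varphi(T-k_1)+\varphi(T-2k_1).
\]
For $k=3$, the congruence $g_F(x)\equiv g_F(q)\bmod3$ gives $h\le46$ at the lattice points of $R$. If there are four of them, they cannot form a triangle with an interior point, as this would be Case 1. So we may assume that they are $q,q+e_1,q+e_2,q+e_1+e_2$. By monotonicity of mixed areas, the horizontal and vertical extents of $R$ add up to at most $\Vol(R)$. Hence \eqref{eq:neighbor} gives $\lceil h(q+e_1)\rceil+\lceil h(q+e_2)\rceil\le49$. In any case, the values $\lceil h(x)\rceil$ with $x\ne q$ are at most $46$ and have sum at most $95$. So they are weakly majorized by the arguments $52,40,28$ in \eqref{eq:list}, and the claim follows.

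\emph{Case 3: an edge of $R$ contains three lattice points.} Assume that it lies on $x_2=0$ and contains $(0,0)$ and $(2,0)$, and that $R$ projects onto $0\le x_2\le H$. Let $v$ be a top vertex. Suppose $H\ge2$. Then $\conv((0,0),(2,0),v)$ has an interior lattice point or is equivalent to twice the standard triangle. In the latter case $R$ is strictly larger, so the midpoint of one side is interior to $R$. Either way we are in Case 1. Thus $1+2/k\le H<2$.

Let $w_0,\dots,w_p$ be the lattice points of $R$ on $x_2=0$, from left to right. We have $p\le U/H<k+1$. The line $x_2=1$ contains $q$ and at most one more lattice point of $R$. After a reflection, $q$ is at least as close to the right end of this chord as to the left end. We claim that
\[
h(w_j)\le\max(V-jk_1,\ k+2).
\]
Let the ray from $w_j$ through $q$ leave $R$ in the edge $F$, so that $h(w_j)=f(w_j)$ for $f=g_F/g_F(q)$. If $f$ is nondecreasing in $x_1$, then $f\le2$ on the chord. The segment from $w_j$ to $v$ then gives $f(w_j)\le2H/(H-1)\le k+2$. Otherwise $F$ bounds $R$ from the right, and its upper endpoint $v'$ has height at least $1+1/k$. The line through $w_j$ and $v'$ separates $\conv(F,w_j)$ from $\conv(w_0,w_j,v')$. The latter has normalized volume at least $j(1+1/k)$, so $g_F(w_j)\le V-jk_1$.

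In particular, $h(w_0)\le V$ and $h(w_j)\le T-jk_1$. By \eqref{eq:neighbor}, the value of $h$ at the possible neighbor of $q$ is at most $k_1+1+(k^2-2k)$. Since $k^2-2k<T-V$, convexity gives
\[
\varphi(V)+\varphi(k_1+1+k^2-2k)<\varphi(T)+\varphi(k_1+1).
\]
The remaining terms of \eqref{eq:sumh} are bounded by distinct remaining terms of \eqref{eq:list}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The simplex $S_{k,d}$ attains the bound. By Lemma~\ref{lem:thin}, it remains to show $G(P)<\Phi_{k,d}(1)$ when $\lw(P)\ge1+2/k$. For $d=2$, Lemmas~\ref{lem:large}, \ref{lem:volume} and~\ref{lem:plane} give
\[
G(P)\le(i+1)B_2(W)+2<(i+1)(k+2)+2=\Phi_{k,2}(1).
\]
For $d\ge3$, by Lemma~\ref{lem:polygon}, we only need that the factor in Lemma~\ref{lem:wide}(a) is less than $1$. For $k=3$ we have $\varepsilon=\frac{113.875\cdot81}{24492}<0.377$. The factor is then below $0.85$ for $d=3$ and below $0.96$ for $d=4$, and it decreases afterwards. For $k\ge4$, Lemma~\ref{lem:numerics}(b) gives $\varepsilon\le0.26$. The factor is then below $0.76$ for $d=3$ and decreases with $d$.
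\end{proof}

\begin{rem}
The proof only uses that $kP$ is integral. In particular, Theorem~\ref{thm:main} with $k=3$ also bounds the number of boundary points of lattice polytopes, although not sharply.
\end{rem}

\section{Half-integral polytopes}\label{sec:half}

For $k=2$ and lattice width at least $2$, the parameter $W=1.98$ is only slightly below $k$. The resulting loss is small, but it is squared with each further dimension.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By Lemma~\ref{lem:thin}, we may assume $\lw(P)\ge2$, and we have to show $G(P)<\Phi_{2,d}(1)$. We apply Lemma~\ref{lem:wide} with $\varepsilon<111.51/112.875<0.988$. In case (a), the factor is less than $1.21\cdot0.988^{2^{d-3}}(d-1)!$. This is below $0.15$ for $d=14$ and decreases afterwards.

In case (b), we have $\Vol(R)<c_2(1.98)<\frac{21}4$. Since $4\Vol(R)$ is an integer, $\Vol(R)\le5$ and $G(R)\le7$. At the image of an interior lattice point of $P$ we have $h_R\le20$, and the fiber has type $(40,40)$. Put $m=d-2\ge12$. Proposition~\ref{prp:induction} gives $G(P)\le7\,\Phi_{40,m}(20)$, while $\Phi_{2,d}(1)\ge\Phi_{42,m}(21)$ by \eqref{eq:list}. By \eqref{eq:phi},
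\[
\frac{G(P)}{\Phi_{2,d}(1)}\le7\,\frac{B_m(40)}{B_m(42)}\le7\Big(\frac{41}{42}\Big)^{2^m}\Big(\frac{42}{40}\Big)^{m+1}<1.\qedhere
\]
\end{proof}

Together with \cite[Theorem 1.1]{BS24}, our theorems determine the maximum of $b$ for all pairs $(k,d)$ with $k,d\ge2$ except eleven. We have not been able to treat these, and we expect no exception among them.

\begin{conj}
The statement of Theorem~\ref{thm:main} also holds for $k=2$ and $3\le d\le13$.
\end{conj}

\end{document}
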